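# Exact Spacing of the Free-fermion Entanglement Spectrum without Translation Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of the entanglement energies of an insulator decides how well its ground state can be compressed into a Matrix Product State (MPS). Lee and Ye argued that for free fermions these energies form ladders whose spacing is an undetermined function $f(g)>2g$ of the Wannier decay rate $g$. We determine the mean spacing exactly for every ergodic nearest-neighbour chain, whether periodic, quasiperiodic or random, at any Fermi energy where the Lyapunov exponent is positive. It is non-random and is given by a variational formula in the density of states and the mean logarithmic hopping. In general it is not fixed by the decay length and the filling. For any number of bands we also prove the optimal form of the Lee–Ye inequality, which for two bands reads $f\ge4g$. The exact asymptotics of the MPS truncation error follow.

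## I. Introduction

The entanglement spectrum (ES) of a one-dimensional ground state carries two kinds of information. Its lowest levels reflect topology, while its tail fixes the weight lost when the state is truncated to an MPS. For free fermions, both are encoded in single-particle entanglement energies $\epsilon_n$ [2].

Lee and Ye [1] studied the tail by deforming the Wannier position operator into the correlation matrix of a half system. They proposed

$$\epsilon_{n,a}\approx(n+X_a)\,f(g),\qquad f(g)>2g, \tag{1}$$

where $X_a$ is the Wannier polarization of band $a$. Their argument is approximate. The function $f$ was fitted to solvable points, and without translation symmetry even the form of the growth was left open.

Exact spectra are known for integrable translation-invariant chains, through corner transfer matrices [3,5] and Riemann–Hilbert methods [4]. For disordered and quasiperiodic chains, rigorous work has centred on the area law for the entropy [6], recently reviewed in Ref. [7]. The lowest entanglement spacing of such chains has been studied numerically [8]. To our knowledge, neither the existence nor the value of an asymptotic spacing has been established for any Anderson insulator.

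In this paper we obtain that spacing for all insulating ergodic nearest-neighbour chains. We also prove a lower bound, with the best possible constant, for any number of bands.

Several of our tools have precedents. Electrostatic energies govern the rational approximation of Markov functions and the singular values of Cauchy-like matrices [9]. Bounding products of singular values, rather than single ones, is Parfenov's idea [10]. The ES has been read off from counting statistics before [11]. Large deviations of discrete Coulomb gases are well understood when the weight is regular and known [12]. In our problem the weight is irregular and unknown, and we recover its effect from the density of states, in the spirit of the inverse problem of Deift and McLaughlin [13].

Section II sets up notation. Section III states the two theorems, illustrates them and proves them. Section IV applies them to MPS truncation and block Toeplitz matrices. The appendices prove two lemmas and give details of the examples.

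## II. Theoretical Foundations

### A. Entanglement spectrum

Consider a chain with $d$ orbitals in each cell $x\in\mathbb Z$. A straight cut in higher dimensions reduces to this case at fixed transverse momentum. Let $P$ project onto the occupied states, put $Q=1-P$, and let $R$ project onto $x\le0$.

Each eigenvalue $c\in(0,1)$ of $C=RPR$ gives an entanglement energy $\epsilon=\ln(c^{-1}-1)$ [2]. The operators

$$T=PRQ,\qquad Y=RP(1-R)$$

satisfy $TT^\dagger=PRP-(PRP)^2$ and $YY^\dagger=C(1-C)$. Since $PRP$ and $RPR$ have the same nonzero spectrum, the ES is discrete when $T$ is compact. The nonzero singular values of both $T$ and $Y$ are then

$$\sqrt{c(1-c)}=\frac1{2\cosh(\epsilon/2)}. \tag{2}$$

We label the levels $\dots\le\epsilon_0\le0<\epsilon_1\le\dots$, with multiplicity. We write $\alpha_1\le\alpha_2\le\dots$ for their absolute values in increasing order, padded with $+\infty$ if the list ends.

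### B. Ergodic chains

An *ergodic chain* has $d=1$ and

$$(H\psi)_x=a_x\psi_{x+1}+a_{x-1}\psi_{x-1}+v_x\psi_x .$$

Here $(a_x,v_x)$ is a bounded, real, stationary ergodic sequence with $\inf a_x>0$. A periodic chain is included by averaging over its shifts.

Let $N$ be the density of states, normalized to one, and put $\ln\bar a=\mathbb E\ln a_0$. The Lyapunov exponent obeys the Thouless formula [14]

$$\gamma(E)=\int\ln\frac{|E-E'|}{\bar a}\,dN(E')\ \ge0 . \tag{3}$$

It follows that $\int\big|\ln|E-E'|\big|\,dN(E')$ is bounded on compact sets. In particular $N$ has no atoms, and the double integrals below converge absolutely.

The projector $P$ fills the states below $E_F$, and the filling is $\nu=N((-\infty,E_F))$. We call the chain insulating if $\gamma(E_F)>0$. This holds in every spectral gap, and at every energy of the Anderson model [14].

## III. Main results

### A. The key result

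**Theorem 1.** *Take an ergodic chain and fix $E_F$ with $\gamma(E_F)>0$ and $0<\nu<1$. Almost surely the ES is discrete and unbounded in both directions, and*

$$\lim_{n\to\pm\infty}\frac{\epsilon_n}{n}=\delta=\inf_\vartheta\iint\ln\frac{|E-E'|}{\bar a}\,\big[\vartheta(E)-\vartheta(E')\big]^2\,dN(E)\,dN(E'). \tag{4}$$

*The infimum runs over bounded real Borel functions with*

$$\int_{E<E_F}\vartheta\,dN=1,\qquad\int_{E>E_F}\vartheta\,dN=-1. \tag{5}$$

*Moreover, if $\bar\ell$ is the average of $\ln(|E-E'|/\bar a)$ over filled $E$ and empty $E'$, then*

$$\frac{2\gamma(E_F)}{\nu(1-\nu)}\le\delta\le\frac{2\bar\ell}{\nu(1-\nu)}. \tag{6}$$

The theorem assumes no gap, no independence and no localization of eigenfunctions. To interpret it, use Eq. (3) to write $\delta=2\inf J(\vartheta)$, where

$$J(\vartheta)=I(\vartheta,\vartheta)+\int\gamma\,\vartheta^2\,dN,\qquad I(\vartheta,\zeta)=-\iint\ln\frac{|E-E'|}{\bar a}\,\vartheta(E)\zeta(E')\,dN\,dN. \tag{7}$$

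The filled and empty spectra act as two plates of a capacitor in the complex energy plane. They carry charges $\pm1$, and $I$ is their Coulomb energy. The second term is a local charging cost. It vanishes for periodic chains and penalizes charge on localized states.

Our second result needs only the decay of $P$.

**Theorem 2.** *Let $P$ be an orthogonal projector on $\ell^2(\mathbb Z;\mathbb C^d)$ with $\frac1{2K}\sum_{|x|\le K}\operatorname{tr}P_{xx}\to\nu\in(0,d)$. Suppose there is $g>0$ such that, for every $\eta>0$,*

$$\|P_{xy}\|\le C_\eta\,e^{-g|x-y|+\eta(|x|+|y|)}. \tag{8}$$

*Then the ES is discrete, and*

$$\liminf_{n\to\infty}\frac4{n^2}\sum_{j\le n}\alpha_j\ \ge\ \delta_g:=2g\Big(\frac1\nu+\frac1{d-\nu}\Big). \tag{9}$$

*The constant is optimal for all integers $0<\nu<d$.*

If $\epsilon_n/n\to\delta$, the left side of Eq. (9) equals $\delta$. A band insulator whose $P(k)$ is analytic for $|\operatorname{Im}k|<g$ satisfies Eq. (8). In the language of Eq. (1), $\nu$ interleaved ladders have $\delta=f/\nu$, so Theorem 2 gives

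$$f\ge\frac{2gd}{d-\nu}.$$

This is stronger than $f>2g$ at every filling. At half filling it gives $4g$, the value that Parfenov's argument [10] yields when applied directly to $Y$.

### B. Examples

The computations are in Appendix C.

**2-D Dirac model.** The example of Ref. [1] is

$$H=(m+\cos k_x+\cos k_y)\sigma_1+\sin k_x\,\sigma_2+\sin k_y\,\sigma_3 .$$

At fixed $k_y$ it is a chain of period two. With $b=m+\cos k_y\ne0$, its imaginary gap satisfies $\cosh g=(1+b^2+\sin^2k_y)/(2|b|)$. Whenever $g>0$, Eq. (4) gives

$$\delta=2\pi\,\frac{\mathbf K'(e^{-g})}{\mathbf K(e^{-g})}, \tag{10}$$

where $\mathbf K,\mathbf K'$ are the complete elliptic integrals. For large $g$ this is $4g+8\ln2+o(1)$. Equation (10) replaces the fitted $f(g)$ of Ref. [1] at all $k_y$. It also checks our formula, since at $\sin k_y=0$ it reproduces the corner transfer matrix spacing in Eq. (41) of Ref. [5].

**Anderson model.** Let $a_x=1$ and $E_F=0$, and let the $v_x$ be independent and uniform on $[-W/2,W/2]$. As $W\to\infty$,

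$$\delta=8\ln(2W)-12+o(1)=8\gamma(0)+16\ln2-4+o(1). \tag{11}$$

The Dirac chain has the same filling per site and $\gamma(0)=g/2$, so its spacing is $8\gamma(0)+8\ln2+o(1)$. The two constants differ. Hence no universal function of $\gamma(E_F)$ and $\nu$ gives the spacing.

**Hofstadter model.** At flux $\varphi$ and fixed $k_y$, one has $a_x=1$ and $v_x=2\cos(2\pi\varphi x+k_y)$. For irrational $\varphi$ and $E_F$ in a gap, Theorem 1 gives a single spacing for almost all $k_y$. For rational $\varphi$ it applies to each $k_y$ separately. The quadratic growth suggested in Ref. [1] for magnetic systems therefore does not persist to large $n$ on this lattice.

### C. The interpolation bound: proof of Theorem 2

Like Ref. [1], we compare the sharp cut with a piecewise linear function of position. We make the comparison on determinants, where the errors can be controlled. Fix $0<h<g$, put $\Theta=e^{-h|x|}$, and let $s_j$ denote singular values in decreasing order.

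**Factorization.** Since $PQ=0$,

$$T_{xy}=\sum_{z\le0}P_{xz}Q_{zy}=-\sum_{z>0}P_{xz}Q_{zy}.$$

Use a sum whose half-line does not contain both $x$ and $y$. In that sum,

$$|x-z|+|z-y|\ge\max(|x|+|y|,|z|).$$

The projector $Q$ also obeys Eq. (8), so $\|T_{xy}\|\le C'_\eta e^{-(g-\eta)(|x|+|y|)}$ for every $\eta>0$. Thus $T$ and $B=\Theta^{-1}T\Theta^{-1}$ are Hilbert–Schmidt. Writing $T=(P\Theta)B(\Theta Q)$, Horn's product inequality gives

$$\prod_{j\le n}s_j(T)\le\|B\|^n\prod_{j\le n}s_j(\Theta P)\,s_j(\Theta Q). \tag{12}$$

**A determinant estimate.** Let $\phi(x)=2h(K-|x|)_+$, and let $M_\pm=Pe^{\pm\phi}P$ act on $\operatorname{Ran}P$. Both operators equal the identity on the orthogonal complement of $\mathcal V=P\ell^2([-K,K];\mathbb C^d)$, and $\dim\mathcal V=O(K)$.

Jensen's inequality in an eigenbasis of $M_-$ gives $\ln\det M_-\ge-\operatorname{tr}P\phi$.

The eigenvalues of $M_+M_-$ are eigenvalues of $\tilde P\tilde P^\dagger$, where $\tilde P=e^{\phi/2}Pe^{-\phi/2}$. The entries of $\tilde P-P$ vanish unless $|x|\le K$ or $|y|\le K$. In that case they are at most $C_\eta e^{2\eta K-(g-h-\eta)|x-y|}$. Hence $\|\tilde P\|\le e^{o(K)}$, and $\det M_+\det M_-\le e^{o(K^2)}$. Combining the two estimates,

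$$\ln\det M_+\le\operatorname{tr}P\phi+o(K^2)=2h\nu K^2+o(K^2).$$

**Optimization.** We have $\Theta^2\le e^{-2hK}e^\phi$ and $M_+\ge1$. By the min–max principle,

$$\prod_{j\le n}s_j(\Theta P)^2\le e^{-2hKn}\det M_+ .$$

For $K=\lfloor n/2\nu\rfloor$, the right side is at most $\exp[-hn^2/2\nu+o(n^2)]$. The same bound holds for $Q$, with $d-\nu$ in place of $\nu$.

By Eq. (2), $s_j(T)^2\ge e^{-\alpha_j}/4$. Equation (12) therefore gives

$$\sum_{j\le n}\alpha_j\ge\frac{hn^2}2\Big(\frac1\nu+\frac1{d-\nu}\Big)-o(n^2).$$

Letting $h\uparrow g$ proves Eq. (9). Optimality is shown in Appendix C. ∎

### D. The exact spacing: proof of Theorem 1

Choose energy units with $\bar a=1$, and write $g=\gamma(E_F)$. Fix a realization for which Birkhoff's theorem holds for $\ln a_x$, for $P_{xx}$ and for $(H^k)_{xx}$, $k\ge1$, and for which Oseledets' theorem holds at $E_F$. Error terms may depend on this realization.

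#### 1. Reduction to a finite box

Put $\Omega=(1-2C)C(1-C)$. Unlike $YY^\dagger$, this operator retains the sign of $\epsilon$.

**Lemma 1.** *The projector $P$ satisfies Eq. (8). There are boxes $\Lambda_K=\{l_K<x<r_K\}$, with $-l_K,r_K\in\{K,K+1\}$, that have the following property. Let $P_K$ be the Fermi projector of the restriction $H_K$ of $H$ to $\Lambda_K$, extended by zero. Define $C_K,Y_K,\Omega_K$ from $P_K$. Then for large $K$,*

$$\operatorname{tr}Y_KY_K^\dagger=O(1),\qquad\|\Omega-\Omega_K\|\le e^{-gK/3}.$$

The proof is in Appendix A. Theorem 2 now shows that the ES is discrete.

Let $n(u)$ count the levels in $(0,u]$, and let $n_K(u)$ do the same for the box. A level $\epsilon$ contributes to $\Omega$ the eigenvalue

$$\sigma(\epsilon)=\frac{\tanh(\epsilon/2)}{4\cosh^2(\epsilon/2)} .$$

This function is odd and decreases on $[2,\infty)$, where $\sigma(u)-\sigma(u+1)\ge\text{const}\cdot e^{-u}$. Only $O(1)$ levels have $|\epsilon|\le3$, uniformly in $K$. Weyl's perturbation inequality therefore gives

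$$n(u-1)-O(1)\le n_K(u)\le n(u+1)+O(1),\qquad3\le u\le gK/4. \tag{13}$$

The same holds for the nonpositive levels.

#### 2. A Coulomb gas on the energy axis

Let $L=|\Lambda_K|$, and number the sites of the box $1,\dots,L$. The eigenvalues $E_j$ of $H_K$ are simple. Its normalized eigenvectors satisfy $\psi_j(k+1)=\psi_j(1)p_k(E_j)$, where $p_k$ is a polynomial of degree $k$ with leading coefficient $(a_1\cdots a_k)^{-1}$.

Let $R_m$ project onto the first $m$ sites. The Cauchy–Binet and Vandermonde formulas give, for any function $\xi$,

$$\det\nolimits_{\operatorname{Ran}R_m}\big(R_me^{\xi(H_K)}R_m\big)=\frac1{Z_m}\sum_{|S|=m}w(S)\,e^{\sum_{j\in S}\xi(E_j)}, \tag{14}$$

where $S\subset\{1,\dots,L\}$ and

$$w(S)=\prod_{j\in S}\psi_j(1)^2\prod_{\substack{i,j\in S\\ i<j}}(E_i-E_j)^2,\qquad Z_m=\prod_{k<m}(a_1\cdots a_k)^2 .$$

Since $\bar a=1$, Birkhoff's theorem gives $\ln Z_m=o(L^2)$ uniformly in $m$.

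We also have $\psi_j(1)^2\le1$, and the energies are bounded. Deleting points from $S$ therefore costs little:

$$w(S')\ge w(S)\,e^{-c_1L|S\setminus S'|}\qquad\text{for }S'\subset S. \tag{15}$$

Put $\mu_S=L^{-1}\sum_{j\in S}\delta_{E_j}$. The eigenvalue distribution of $H_K$ tends to $N$. Every weak limit of such measures thus has the form $\theta N$ with $0\le\theta\le1$.

**Lemma 2.** *Let $\theta$ be a Borel function with $0\le\theta\le1$. Then $J(\theta)\ge0$, and:*

*(a) If $\mu_{S_K}\to\theta N$ along a subsequence, then $\limsup L^{-2}\ln w(S_K)\le-J(\theta)$ along it.*

*(b) Some sequence satisfies $\mu_{S_K}\to\theta N$ and $L^{-2}\ln w(S_K)\to-J(\theta)$.*

The proof is in Appendix B. The form $J$ is quadratic and is unchanged by adding a constant to its argument. It is therefore nonnegative on all bounded functions.

#### 3. The counting statistics

Take $\xi=t\,1_{E<E_F}$ in Eq. (14), and let $m=m_0=L/2+O(1)$ be the number of sites left of the cut. The left side becomes

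$$\Xi_K(t)=\det\big(1+(e^t-1)C_K\big).$$

The sum on the right has at most $2^L$ terms. On the scale $L^2$ it equals its largest term, so Lemma 2 gives, for real $\tau$,

$$\lim_{K\to\infty}\frac{\ln\Xi_K(\tau L)}{L^2}=\sup\Big\{\tau\int_{E<E_F}\theta\,dN-J(\theta)\ :\ 0\le\theta\le1,\ \int\theta\,dN=\tfrac12\Big\}. \tag{16}$$

The upper bound follows from (a) and compactness. For the lower bound we need sets of size exactly $m_0$. Apply (b) to $(1-\kappa)\theta+\kappa$ with small $\kappa>0$, delete the $O(\kappa L)$ surplus points using Eq. (15), and let $\kappa\to0$.

Now substitute $\theta=\frac12+\tau\zeta$. The right side of Eq. (16) becomes $\tau\nu/2+\tau^2\Psi(\tau)$, where

$$\Psi(\tau)=\sup\Big\{\int_{E<E_F}\zeta\,dN-J(\zeta)\ :\ \int\zeta\,dN=0,\ |\zeta|\le\frac1{2|\tau|}\Big\}.$$

The function $\Psi$ is finite and even. As $\tau\to0$ the constraint on $|\zeta|$ disappears. Writing $\zeta=q\vartheta$, with $\vartheta$ as in Eq. (5), and optimizing over $q$ gives

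$$\lim_{\tau\to0}\Psi(\tau)=\sup_\vartheta\frac1{4J(\vartheta)}=\frac1{2\delta}\in(0,\infty]. \tag{17}$$

#### 4. From counting statistics to levels

Each eigenvalue $c$ of the compression of $P_K$ to the first $m_0$ sites contributes to $\ln\Xi_K(t)$ the term $\ln(1-c+ce^t)$. This differs from $\max(\epsilon,t)-\max(\epsilon,0)$ by at most $\ln2$. For $t>0$, therefore,

$$\ln\Xi_K(t)=t\,\#\{c\ge\tfrac12\}+\int_0^tn_K(u)\,du+O(L). \tag{18}$$

The number $\#\{c\ge\frac12\}$ differs from $\operatorname{tr}C_K$ by at most $2\operatorname{tr}Y_KY_K^\dagger=O(1)$. By Eq. (B1) below, and because $N$ has no atom at $E_F$, we have $\operatorname{tr}C_K=\nu L/2+o(L)$. Comparing Eqs. (16) and (18),

$$\int_0^{\tau L}n_K(u)\,du=\tau^2L^2\,\Psi(\tau)+o(L^2).$$

For $0<\tau<g/8$, Eq. (13) transfers this to the infinite chain. The integral of $n$ is monotone and consecutive values of $L$ differ by $O(1)$, so

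$$\lim_{t\to\infty}\frac1{t^2}\int_0^tn(u)\,du=\Psi(\tau).$$

The left side does not depend on $\tau$. By Eq. (17) it equals $1/2\delta$, and in particular $\delta>0$. Since $n$ is monotone, $n(u)/u\to1/\delta$. This is $\epsilon_n/n\to\delta$ as $n\to+\infty$.

For the nonpositive levels, use $\ln\Xi_K(-t)$. It equals $-t\,\#\{c\ge\frac12\}$ plus the integral of their counting function, up to $O(L)$. Since $\Psi$ is even, the same limit results.

The lower bound in Eq. (6) is Theorem 2 with $d=1$. The upper bound comes from the trial function $\vartheta_0$ equal to $1/\nu$ below $E_F$ and to $-1/(1-\nu)$ above it. ∎

## IV. Relation to MPS Truncation and Block Toeplitz Matrices

Let $\lambda_1\ge\lambda_2\ge\dots$ be the many-body Schmidt weights. Keeping $\chi$ of them discards the weight $\mathcal E(\chi)=\sum_{i>\chi}\lambda_i$.

**Corollary.** *Under the hypotheses of Theorem 1, almost surely*

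$$\lim_{\chi\to\infty}\frac{-\ln\mathcal E(\chi)}{(\ln\chi)^2}=\frac{3\delta}{2\pi^2}.$$

*Under those of Theorem 2, the lower limit is at least $3\delta_g/2\pi^2$.*

This extends to disordered chains the law found for integrable ones by Okunishi, Hieida and Akutsu [15].

*Proof.* Put $\mathcal Z(\beta)=\sum_i(\lambda_i/\lambda_1)^\beta=\prod_j(1+e^{-\beta\alpha_j})$. If $\alpha_j\sim j\delta/2$, then $\ln\mathcal Z\sim p/\beta$ as $\beta\to0$, with $p=\pi^2/6\delta$. By Kohlbecker's Tauberian theorem [16], this is equivalent to

$$\ln\#\{i:\ln(\lambda_1/\lambda_i)\le u\}\sim2\sqrt{pu}.$$

Hence $-\ln\lambda_\chi\sim(\ln\chi)^2/4p$, and summing the tail does not change this.

Under Theorem 2, for any $\delta'<\delta_g$,

$$\sum_j(u-\alpha_j)_+=\max_n\Big(nu-\sum_{j\le n}\alpha_j\Big)\le\frac{u^2}{\delta'}+\text{const}.$$

Integrating against the second derivative of $\ln(1+e^{-\beta u})$ gives $\ln\mathcal Z\le\pi^2/(6\delta'\beta)+O(\beta)$. Now use $\chi\lambda_\chi^\beta\le\mathcal Z(\beta)$ and optimize over $\beta$. ∎

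With translation symmetry, $C$ is the semi-infinite block Toeplitz matrix with symbol $P(k)$. Theorem 2 then bounds how its eigenvalues approach $0$ and $1$, for any projector-valued symbol analytic in a strip. The bound is optimal for every block size and rank.

## V. Conclusion

The entanglement energies of an insulating ergodic chain grow linearly, with the non-random slope of Eq. (4). The decay rate at the Fermi level gives a sharp lower bound on this slope, but its value depends on the whole density of states.

Two questions remain open here. The remainder in Theorem 1 is $o(n)$, so it resolves neither the polarization offset in Eq. (1) nor the fluctuations of individual gaps. For chains with several hopping channels we have only the inequality of Theorem 2, because the weight in Eq. (14) no longer has Vandermonde form.

## Appendix A: Locality of the Fermi projector

We prove Lemma 1. All $o(K)$ terms are uniform over sites with $|x|\le K+2$ and over the real variable $s$ below.

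**Good endpoints.** Oseledets' theorem gives real solutions $u^\pm$ of $Hu=E_Fu$, with Wronskian $a_x(u^+_xu^-_{x+1}-u^-_xu^+_{x+1})=1$, such that

$$\max(|u^\pm_x|,|u^\pm_{x+1}|)=e^{\mp gx+o(|x|)}$$

in both directions. Every nonzero solution grows at one end, so $E_F$ is not an eigenvalue of $H$.

Call a site *left-good* if $|u^+|$ there is at least as large as at one of its neighbours. Define *right-good* in the same way with $u^-$. Any two consecutive sites include a site of each kind.

Let $D_{l,r}(z)$ be the determinant of $z-H$ restricted to $l<x<r$. The three-term recurrence gives

$$D_{l,r}(E_F)=a_l\cdots a_{r-1}\,(u^+_lu^-_r-u^-_lu^+_r).$$

Every product of consecutive $a$'s is $e^{o(K)}$. Hence $|D_{l,r}(E_F)|\le e^{g(r-l)+o(K)}$.

If $l$ is left-good and $r$ is right-good, the first term in the bracket has modulus $e^{g(r-l)+o(K)}$. The second is at most $e^{-g(r-l)+o(K)}$. So there is $\ell_K=o(K)$, with $\ell_K\ge1$, such that for $r-l\ge\ell_K$,

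$$|D_{l,r}(E_F+is)|\ge|D_{l,r}(E_F)|\ge e^{g(r-l)-o(K)}. \tag{A1}$$

The first inequality holds because $D_{l,r}$ has only real zeros.

Choose $l_K\in\{-K-1,-K\}$ left-good and $r_K\in\{K,K+1\}$ right-good. The resulting boxes are nested.

**Green's function.** Put $G_K(z)=(z-H_K)^{-1}$. For $x\le y$, Cramer's rule reads

$$|G_K(x,y;z)|=a_x\cdots a_{y-1}\left|\frac{D_{l_K,x}(z)\,D_{y,r_K}(z)}{D_{l_K,r_K}(z)}\right|. \tag{A2}$$

At $z=E_F$ this is at most $e^{-g|x-y|+o(K)}$, so $\|G_K(E_F)\|\le e^{o(K)}$. Self-adjointness then gives

$$\|G_K(E_F+is)\|\le\frac{e^{o(K)}}{1+|s|}. \tag{A3}$$

Suppose $y-x\ge\ell_K+2$. Pick a left-good $l\in\{x,x+1\}$ and a right-good $r\in\{y-1,y\}$. The set $\mathcal X=\{x,l,r,y\}$ has between two and four elements. Jacobi's identity for complementary minors gives

$$\frac{D_{l_K,x}\,D_{l,r}\,D_{y,r_K}}{D_{l_K,r_K}}=\det\big[G_K\big]_{\mathcal X\times\mathcal X}.$$

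Inserting this in Eq. (A2) and using Eqs. (A1) and (A3),

$$|G_K(x,y;E_F+is)|\le\frac{e^{-g|x-y|+o(K)}}{(1+|s|)^2}. \tag{A4}$$

By Eq. (A3), the same bound with denominator $1+|s|$ holds for all $x,y$.

**Projectors.** On the box,

$$P_K=\frac12+\frac1{2\pi}\,\mathrm{P.V.}\!\int G_K(E_F+is)\,ds.$$

Using Eq. (A4) at long distances and $|P_K(x,y)|\le1$ at short ones,

$$|P_K(x,y)|\le e^{-g|x-y|+o(K)}. \tag{A5}$$

For $x,y\in\Lambda_K$, the resolvent identity writes $G_{K+1}(x,y)-G_K(x,y)$ as a sum over at most two boundary bonds. Each term contains two Green's functions that reach the boundary. Integrating over $s$,

$$|P_{K+1}(x,y)-P_K(x,y)|\le e^{-g(2K-|x|-|y|)+o(K)}.$$

Now $H_K\to H$ strongly and $E_F$ is not an eigenvalue of $H$, so $P_K(x,y)\to P(x,y)$. Summing the differences gives

$$|P(x,y)-P_K(x,y)|\le e^{-g(2K-|x|-|y|)+o(K)}. \tag{A6}$$

Taking $K=|x|+|y|+2$ in Eqs. (A5) and (A6) proves Eq. (8).

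**Operator norms.** Let $\Pi$ project onto $|x|\le K/2$. By Eqs. (8), (A5) and (A6), each of

$$(P-P_K)\Pi,\qquad(1-\Pi)Y,\qquad Y(1-\Pi),\qquad Y_K(1-\Pi)$$

has Hilbert–Schmidt norm at most $e^{-gK/2+o(K)}$. The same bound follows for $Y-Y_K$ and $(C-C_K)Y$. Both remaining claims now follow, the second from

$$\Omega-\Omega_K=(1-2C_K)(YY^\dagger-Y_KY_K^\dagger)-2(C-C_K)YY^\dagger .\qquad∎$$

## Appendix B: The energy of the Coulomb gas

We prove Lemma 2. Work in the compact metrizable space of positive measures of mass at most one on a fixed interval containing all the spectra. Define $F_K(\mu_S)=-L^{-2}\ln w(S)$, and set $F_K=+\infty$ on all other measures.

By the compactness theorem for $\Gamma$-convergence [17, Theorem 8.5], every subsequence has a further subsequence with a lower semicontinuous limit $F$ in the following sense:

- $\liminf F_K(\mu_K)\ge F(\mu)$ whenever $\mu_K\to\mu$.
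- For each $\mu$, some *recovery sequence* $\mu_K\to\mu$ has $F_K(\mu_K)\to F(\mu)$.

Write $F(\theta)$ for $F(\theta N)$. It suffices to show that every such limit satisfies $F(\theta)=J(\theta)\ge0$.

**Step 1: $F\ge0$, and $F(s)=0$ for each constant $s\in[0,1]$.**

Equation (14) with $\xi=0$ shows that $w(S)/Z_m$ is a probability distribution on sets of size $m$. Since $\ln Z_m=o(L^2)$, we get $F\ge0$.

Differentiating Eq. (14), the mean of $\sum_{j\in S}\xi(E_j)$ is $\operatorname{tr}R_m\xi(H_K)$. For polynomial $\xi$, Birkhoff's theorem gives

$$\operatorname{tr}R_m\xi(H_K)=m\int\xi\,dN+o(L). \tag{B1}$$

The variance is $\operatorname{tr}R_m\xi(H_K)(1-R_m)\xi(H_K)=O(L)$. For $m=\lfloor sL\rfloor$ we therefore have $\mu_S\to sN$ in probability, which is the law of large numbers of Ref. [18].

There are at most $2^L$ sets. So for large $K$, each neighbourhood of $sN$ contains some $\mu_S$ with $w(S)\ge2^{-L-1}Z_m$. Hence $F(s)=0$.

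**Step 2: $V(\theta):=F(\theta)-I(\theta,\theta)$ is additive.**

Partition the energy axis into finitely many intervals $B_i$, and put $\theta_i=\theta1_{B_i}$. The claim $V(\theta)=\sum_iV(\theta_i)$ is equivalent to

$$F(\theta)=\sum_iF(\theta_i)+\sum_{i\ne j}I(\theta_i,\theta_j). \tag{B2}$$

For disjoint sets $S^i$ with union $S$, we have exactly

$$F_K(\mu_S)=\sum_iF_K(\mu_{S^i})-\sum_{i\ne j}\iint\ln|E-E'|\,d\mu_{S^i}\,d\mu_{S^j}. \tag{B3}$$

To prove "$\ge$" in Eq. (B2), split a recovery sequence for $\theta$ according to the $B_i$. The pieces converge to $\theta_iN$ because $N$ has no atoms. The kernel $-\ln|E-E'|$ is lower semicontinuous and bounded below, so the inequality follows from Eq. (B3).

To prove "$\le$", take a recovery sequence for each $\theta_i$. Delete the points that lie outside $B_i$ or within distance $\kappa$ of another interval. Let $\theta_i^\kappa$ be the correspondingly truncated density, and let $\omega(\kappa)$ be the $N$-mass of the buffer zones.

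The remaining pieces are separated, so the cross terms in Eq. (B3) converge. By Eq. (15),

$$F\Big(\sum_i\theta_i^\kappa\Big)\le\sum_iF(\theta_i)+c_1\omega(\kappa)+\sum_{i\ne j}I(\theta_i^\kappa,\theta_j^\kappa).$$

As $\kappa\to0$ we have $\omega(\kappa)\to0$. Lower semicontinuity of $F$ and dominated convergence complete the step.

**Step 3: identification of $V$.**

Fix an interval $B$ and a constant $s\in[0,1]$. By Steps 1 and 2, $V(s1_B)$ is finite.

Put $\zeta=(\theta-s)1_B$, so that $s+\zeta$ takes values in $[0,1]$. Step 1 gives $F(s+\zeta)\ge F(s)$. The Thouless formula gives $I(1,\zeta)=-\int\gamma\zeta\,dN$. With additivity, these yield

$$V(\theta1_B)-V(s1_B)\ge2s\int_B(\theta-s)\,\gamma\,dN-I(\zeta,\zeta). \tag{B4}$$

Apply this with $\theta$ equal to another constant $s'$, and then exchange $s$ and $s'$. The two inequalities together give

$$V(s'1_B)-V(s1_B)=2s(s'-s)\int_B\gamma\,dN+O\big((s'-s)^2\big).$$

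Since $V(0)=0$, integration gives $V(s1_B)=s^2\int_B\gamma\,dN$. By additivity, $F=J$ on step functions.

For general $\theta$, choose step functions $\theta^{(k)}$ with values in $[0,1]$ that converge to $\theta$ $N$-almost everywhere. Lower semicontinuity gives $F(\theta)\le\lim J(\theta^{(k)})=J(\theta)$.

For the converse, sum Eq. (B4) over the intervals on which $\theta^{(k)}$ is constant, taking $s$ to be its value there. With $\zeta_k=\theta-\theta^{(k)}$,

$$V(\theta)\ge\int\gamma\,\big[(\theta^{(k)})^2+2\theta^{(k)}\zeta_k\big]dN-\iint\big|\ln|E-E'|\big|\,|\zeta_k(E)\zeta_k(E')|\,dN\,dN .$$

The right side tends to $\int\gamma\theta^2\,dN$ by dominated convergence. Hence $F(\theta)\ge J(\theta)$. ∎

## Appendix C: Details on the examples

### 1. Dirac model

After a change of signs, the chain has alternating hoppings $|b|,1$ and on-site energies $\pm\sin k_y$. Its bands are $e_-\le|E|\le e_+$, where $e_\pm^2=(|b|\pm1)^2+\sin^2k_y$. On the bands $\gamma=0$ and

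$$dN=\frac{|E|\,dE}{\pi\sqrt{(e_+^2-E^2)(E^2-e_-^2)}}.$$

Put $k=e_-/e_+=\tanh(g/2)$. The function $\vartheta=-c_2/E$ satisfies Eq. (5) when $c_2=\pi e_+/\mathbf K'(k)$.

The Cauchy transform of $\vartheta N$ is $-c_2[(z^2-e_+^2)(z^2-e_-^2)]^{-1/2}$, which is purely imaginary on the bands. The logarithmic potential is therefore constant on each band. So $\vartheta$ is stationary under the constraints, and it is a minimizer because $J\ge0$.

The energy $J(\vartheta)$ equals the potential difference across the gap, $2c_2\mathbf K(k)/e_+$. Hence $\delta=4\pi\mathbf K(k)/\mathbf K'(k)$. Landen's transformation turns this into Eq. (10).

### 2. Anderson model

By symmetry $\nu=\frac12$. Rescale the energy as $E=Wy/2$. By Wegner's estimate [19], the density of states in $y$ is at most $\frac12$. It converges weakly to the uniform law on $[-1,1]$. The density bound makes the logarithmic integrals converge as well:

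$$\gamma(0)=\ln\frac W2-1+o(1),\qquad\bar\ell=\ln\frac W2+2\ln2-\frac32+o(1).$$

For $\int\vartheta\,dN=0$, we have $J(\vartheta)=\ln(W/2)\|\vartheta\|^2+\tilde J(\vartheta)$, with the norm taken in $L^2(N)$. By the Schur test, the form $\tilde J$ is bounded uniformly for large $W$.

Any admissible $\vartheta$ equals $\vartheta_0+\zeta$ with $\zeta\perp\vartheta_0$. Therefore

$$J(\vartheta)\ge J(\vartheta_0)+(\ln W-O(1))\|\zeta\|^2-O(\|\zeta\|)\ge J(\vartheta_0)-O(1/\ln W).$$

So $\delta=8\bar\ell+o(1)$, which is Eq. (11).

### 3. Optimality of Theorem 2

Take a chain of period $d$ with uniform hopping $a\to0$. In each period, put $\nu$ on-site energies at $-1$ and the others at $+1$, and set $E_F=0$.

The spectrum lies within $2a$ of $\pm1$. Hence $\gamma(0)$ and $\bar\ell$ both equal $\ln(1/a)+O(1)$. Grouping $d$ sites into a cell, Lemma 1 gives Eq. (8) with $g=d\,\gamma(0)$.

Equation (6), with filling $\nu/d$ per site, now shows that $\delta/\delta_g\to1$.

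## References

[1] C. H. Lee and P. Ye, Phys. Rev. B **91**, 085119 (2015), arXiv:1410.8670.

[2] I. Peschel, J. Phys. A **36**, L205 (2003).

[3] I. Peschel, M. Kaulke and Ö. Legeza, Ann. Phys. (Leipzig) **8**, 153 (1999).

[4] A. R. Its, B.-Q. Jin and V. E. Korepin, J. Phys. A **38**, 2975 (2005); A. R. Its, F. Mezzadri and M. Y. Mo, Commun. Math. Phys. **284**, 117 (2008).

[5] V. Eisler, G. Di Giulio, E. Tonni and I. Peschel, arXiv:2007.01804.

[6] L. Pastur and V. Slavin, arXiv:1408.2570; A. Elgart, L. Pastur and M. Shcherbina, arXiv:1601.00294.

[7] L. Pastur and M. Shamis, arXiv:2610.41845.

[8] R. Berkovits, arXiv:1710.01546.

[9] A. A. Gonchar, Math. USSR Sb. **34**, 131 (1978); B. Beckermann and A. Townsend, arXiv:1609.09494.

[10] O. G. Parfenov, Math. USSR Sb. **59**, 497 (1988).

[11] R. Süsstrunk and D. A. Ivanov, arXiv:1208.5845.

[12] K. Johansson, Commun. Math. Phys. **209**, 437 (2000); E. Dimitrov and H. Zhang, arXiv:2203.03026.

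[13] P. Deift and K. T.-R. McLaughlin, Mem. Amer. Math. Soc. **131**, no. 624 (1998).

[14] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

[15] K. Okunishi, Y. Hieida and Y. Akutsu, arXiv:cond-mat/9810239.

[16] E. E. Kohlbecker, Trans. Amer. Math. Soc. **88**, 346 (1958).

[17] G. Dal Maso, *An Introduction to Γ-Convergence* (Birkhäuser, 1993).

[18] J. Breuer and M. Duits, arXiv:1301.2061.

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).
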